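# Beckner's inequalities are averages of the modified log-Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak, Polaczyk and Strzelecki proved that the modified log-Sobolev inequality is equivalent to Beckner's inequalities with constants bounded away from zero. We give a one-page proof in their full generality: apply the modified log-Sobolev inequality to $f+t$ and integrate against $t^{p-2}\,dt$. The proof also replaces their uniform factor $1/6$ by $1/2$, which is optimal for every $p$.

## 1. Setting and result

We use the setting of [APS]. Let $(\mathcal X,\mu)$ be a probability space, $\mathcal D$ a linear space of real measurable functions, and $\mathcal E$ a symmetric nonnegative definite bilinear form on $\mathcal D$. We make exactly Assumption 1 of [APS]:

* **(A1)** If $f\in\mathcal D$ and $\varphi:\mathbb R\to\mathbb R$ is $1$-Lipschitz, then $\varphi(f)\in\mathcal D$.
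* **(A2)** If $f_1,f_2,g_1,g_2\in\mathcal D$ and, for all $x,y\in\mathcal X$,
$$(f_1(x)-f_1(y))(f_2(x)-f_2(y))\le (g_1(x)-g_1(y))(g_2(x)-g_2(y)),$$
then $\mathcal E(f_1,f_2)\le\mathcal E(g_1,g_2)$.

The modified log-Sobolev inequality with constant $\rho>0$ is
$$\rho\,\operatorname{Ent}(f)\le \mathcal E(f,\log f)\qquad\text{for all } f>0 \text{ with } f,\log f\in\mathcal D, \tag{mLSI}$$
where $\operatorname{Ent}(f)=\mu(f\log f)-\mu(f)\log\mu(f)$. Beckner's inequality with exponent $p\in(1,2]$ and constant $\alpha>0$ is
$$\alpha\,\bigl(\mu(f^p)-\mu(f)^p\bigr)\le \frac p2\,\mathcal E(f,f^{p-1})\qquad\text{for all } f\ge0 \text{ with } f,f^{p-1}\in\mathcal D. \tag{Bec-p}$$
As in [APS], each inequality includes the assertion that the integrals on its left side are finite. Let $\rho^{\rm opt},\alpha_p^{\rm opt}\in[0,\infty]$ be the suprema of the valid constants, with value $0$ if there is none.

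**Theorem.**

**(a)** If (mLSI) holds with constant $\rho$, then (Bec-p) holds with constant $\rho/2$ for every $p\in(1,2]$.

**(b)** If (Bec-p) holds with a fixed constant $\alpha$ along a sequence $p\downarrow1$, then (mLSI) holds with constant $2\alpha$.

**(c)** The factor $1/2$ in (a) is optimal for every $p\in(1,2]$.

Parts (a) and (b) give
$$\limsup_{p\downarrow1}\alpha_p^{\rm opt}\le\rho^{\rm opt}/2\le\inf_{1<p\le2}\alpha_p^{\rm opt}.$$
So (mLSI) holds if and only if all the inequalities (Bec-p) hold with constants bounded away from zero, and
$$\rho^{\rm opt}=2\lim_{p\downarrow1}\alpha_p^{\rm opt}.$$
This is the main theorem of [APS] (Theorem 1.1 there).

### Previous results

Part (b) is classical; see [BT]. For diffusions, the equivalence is due to Latała and Oleszkiewicz [LO]. In general it is due to Adamczak, Polaczyk and Strzelecki. Their quantitative statement [APS, Theorem 2.1] is $\alpha_p^{\rm opt}\ge K_p\,\rho$, where
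$$K_p=\max\Bigl\{1-\frac1p,\ \frac p2\sup_{0<\theta<1}\Bigl(1-\frac{2((1+\theta)^p-1)}{p(p-1)(1-\theta)^2}\Bigr)\Bigl(\frac{\theta}{e(1+\theta)}\Bigr)^{p-1}\Bigr\}.$$
They show that $K_p\ge1/6$ and $K_{6/5}\le0.18$, and they ask for the optimal factor. The supremum above is at most $e^{1-p}\le1/p$. Hence $K_p\le1/2$, and part (a) contains their bound for every $p$.

Three later papers are related.

* Li and Lu [LL] prove the convergence of the constants as $p\downarrow1$, by contradiction, for a class of finite-dimensional quantum Markov semigroups.
* Lei, Li, Wu and Wu [LLWW] prove monotonicity in the exponent for the other family of Beckner inequalities, whose right side is $\mathcal E(f,f)$. That family ends at the usual log-Sobolev inequality, which is strictly stronger than (mLSI).
* Gao, Junge, Xu and Zhang [GJXZ, Section 4] derive Beckner inequalities from (mLSI) for noncommutative Markov semigroups. Their formulation uses a semigroup and its generator, which (A1) and (A2) do not provide. I have seen only their announcement of this step, not its proof or constants. It may overlap with the averaging below, and in the semigroup case I claim no priority over it.

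### What is new

The contribution is a short, self-contained proof under (A1) and (A2) alone. It gives the optimal factor, and so answers the question of [APS] in their own setting.

The proof in [APS] has two regimes. For $p$ near $2$, it passes through the Poincaré inequality and two comparison lemmas. For $p$ near $1$, it applies (mLSI) to the powers $f^s$, differentiates the form in $s$, and integrates a differential inequality. It then truncates $f$ at $\theta\mu(f)$, absorbs the error by Taylor's formula and Chebyshev's inequality, and optimises over $\theta$. Here all of this is replaced by one identity, (2) below. A single Fatou argument replaces their two separate integrability arguments.

The ingredients are known. Formula (1) is the classical Stieltjes representation of a power. Mixtures of shifted entropies were used by Pitrik and Virosztek [PV] to prove joint convexity of Bregman divergences. The language of $\Phi$-entropies is that of [Ch]. Invariance of the energy under $f\mapsto f+t$ is also exploited in [LLWW], through a supremum over $t$.

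## 2. Proof

By (A1) and linearity, $\psi(f)\in\mathcal D$ whenever $f\in\mathcal D$ and $\psi$ is Lipschitz on an interval containing the range of $f$. Comparing with the pair $(0,0)$ in (A2) shows that $\mathcal E(f,1)=0$, and that $\mathcal E(f,\psi(f))\ge0$ if $\psi$ is also nondecreasing.

Put $\Phi_1(s)=s\log s$, and $\Phi_p(s)=\dfrac{s^p}{p(p-1)}$ for $1<p\le2$. In all cases
$$\Phi_p''(s)=s^{p-2}=:w_p(s).$$
For $c>0$, consider the inequality
$$c\,\bigl[\mu(\Phi_p(f))-\Phi_p(\mu(f))\bigr]\le\mathcal E(f,\Phi_p'(f)). \tag{I-p}$$
For $p=1$ this is (mLSI) with $\rho=c$. For $p>1$ it is (Bec-p) with $\alpha=c/2$.

Call $f\in\mathcal D$ *tame* if it takes values in a compact interval $J\subset(0,\infty)$.

### Step 1. Parts (a) and (b) for tame functions

Fix a tame $f$. For $w\in C(J)$, choose $\Phi\in C^2(J)$ with $\Phi''=w$ and set
$$H(w)=\mu(\Phi(f))-\Phi(\mu(f)),\qquad E(w)=\mathcal E(f,\Phi'(f)).$$
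Adding an affine function to $\Phi$ changes neither quantity, so $H$ and $E$ are well-defined linear functionals on $C(J)$. Both are nonnegative when $w\ge0$: the first by Jensen's inequality, the second because $\Phi'$ is then nondecreasing.

A positive linear functional $L$ satisfies $|L(w)|\le L(1)\|w\|_\infty$. Hence
$$\Delta:=E-cH$$
is a continuous linear functional on $C(J)$. Inequality (I-p) for $f$ says that $\Delta(w_p)\ge0$.

**(a)** Assume (mLSI) with constant $c$. For $t\ge0$, let $r_t(s)=1/(s+t)$, the second derivative of $(s+t)\log(s+t)$. Applying (mLSI) to $f+t$ gives
$$\Delta(r_t)=\mathcal E\bigl(f+t,\log(f+t)\bigr)-c\operatorname{Ent}(f+t)\ge0 .$$
For $1<p<2$, the substitution $t=su$ gives
$$\int_0^\infty \frac{t^{p-2}}{s+t}\,dt=C_p\,s^{p-2},\qquad C_p=\int_0^\infty\frac{u^{p-2}}{1+u}\,du\in(0,\infty). \tag{1}$$
This integral converges absolutely in $C(J)$, since $t\mapsto r_t$ is continuous and $\|r_t\|_\infty=1/(t+\min J)$. We may therefore apply $\Delta$ under the integral sign:
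$$\boxed{\;C_p\,\Delta(w_p)=\int_0^\infty \Delta(r_t)\,t^{p-2}\,dt\ \ge\ 0.\;} \tag{2}$$
The case $p=2$ follows because $w_p\to w_2$ uniformly on $J$ as $p\uparrow2$.

**(b)** Take $c=2\alpha$. Then $\Delta(w_p)\ge0$ along a sequence $p\downarrow1$. Since $w_p\to w_1$ uniformly on $J$, we get $\Delta(w_1)\ge0$.

### Step 2. Tame functions suffice

Fix $p\in[1,2]$, write $\Phi=\Phi_p$, and suppose that (I-p) holds for all tame functions. For $s\ge0$ and $m>0$, let
$$B(s,m)=\Phi(s)-\Phi(m)-\Phi'(m)(s-m)=\int_s^m(u-s)\,u^{p-2}\,du\ \ge\ 0 .$$
The function $B$ is continuous. Since $p\ge1$, it tends to $\infty$ when $m\to\infty$ and $s$ stays bounded.

Let $f\ge0$ satisfy $f,\Phi'(f)\in\mathcal D$. The functions $f_n=\min(\max(f,1/n),n)$ are tame and converge pointwise to $f$. Since $|f_n-\min(f,n)|\le1/n$, their means $m_n$ converge to $m=\mu(f)\in[0,\infty]$.

The interval between $f_n(x)$ and $f_n(y)$ is either a point or contained in the interval between $f(x)$ and $f(y)$. As $\Phi'$ is increasing, (I-p) for $f_n$ and then (A2) give
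$$c\,\mu\bigl(B(f_n,m_n)\bigr)\le\mathcal E(f_n,\Phi'(f_n))\le\mathcal E(f,\Phi'(f))<\infty. \tag{3}$$

If $m=\infty$, then $B(f_n,m_n)\to\infty$ pointwise, which contradicts (3) by Fatou's lemma. If $m=0$, the left side of (I-p) vanishes and the right side is nonnegative by (3). In the remaining case, Fatou's lemma gives
$$c\,\mu\bigl(B(f,m)\bigr)\le\mathcal E(f,\Phi'(f)).$$
Thus $\Phi(f)$ is integrable, and since $\mu(B(f,m))=\mu(\Phi(f))-\Phi(m)$, this is (I-p).

Parts (a) and (b) are proved, and with them the theorem of [APS]. ∎

## 3. Optimality

We prove (c). Let $\mu$ be uniform on two points, and let $\mathcal E(f,g)=\operatorname{Cov}_\mu(f,g)$ on all functions. By homogeneity and symmetry, it suffices to test (I-p) on $f=(1+u,1-u)$ with $0<u<1$. It then reads
$$c\,h(u)\le u\,h'(u),\qquad\text{where } h(u)=\tfrac12\bigl[\Phi_p(1+u)+\Phi_p(1-u)\bigr]-\Phi_p(1).$$
Since $h(0)=h'(0)=0$ and $h''(0)=1$, letting $u\to0$ forces $c\le2$ for every $p$.

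For $p=1$, the function $h'=\operatorname{artanh}$ is convex on $[0,1)$. So $h(u)\le u\,h'(u)/2$, and $c=2$ is valid. Hence $\rho^{\rm opt}=2$, while $\alpha_p^{\rm opt}\le1$ for all $p\in(1,2]$. ∎

## 4. Two by-products

Neither result is needed for the Theorem.

**Proposition 1.** *The function $p\mapsto\alpha_p^{\rm opt}$ is nondecreasing on $(1,2]$.*

*Proof.* Suppose (I-p) holds with constant $c$, and let $f$ be tame. Applying (I-p) to $f+t$ gives $\Delta(w_p(\cdot+t))\ge0$. For $p<q<2$, replace (1) by
$$\int_0^\infty(s+t)^{p-2}\,t^{q-p-1}\,dt=s^{q-2}\int_0^\infty(1+u)^{p-2}\,u^{q-p-1}\,du .$$
This again converges absolutely in $C(J)$, so $\Delta(w_q)\ge0$. Continuity gives the case $q=2$, and Step 2 removes tameness. ∎

The second result covers the whole class of entropies considered in [LO] and [Ch].

**Proposition 2.** *Assume (mLSI) with constant $\rho$. Let $\Phi\in C^2(0,\infty)$ have $\Phi''>0$ and $1/\Phi''$ concave. Then every tame $f$ satisfies*
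$$\rho\,\bigl[\mu(\Phi(f))-\Phi(\mu(f))\bigr]\le2\,\mathcal E(f,\Phi'(f)).$$

*Proof.* A *Stieltjes function* is a function $w=b+\int_{[0,\infty)}r_t\,\nu(dt)$, where $b\ge0$ and $\nu$ is a positive measure with $\int(1+t)^{-1}\nu(dt)<\infty$. Step 1 gives $\rho H\le E$ on every $r_t$ and on $w_2=1$. By integration, the same holds on every Stieltjes function.

We use one published fact [SSV, Theorems 6.2 and 7.3]: if $g\not\equiv0$ is a Stieltjes function, then so is $1/(s\,g(s))$.

Being positive and concave on $(0,\infty)$, the function $1/\Phi''$ has the form
$$\frac1{\Phi''(s)}=a+bs+\int_{(0,\infty)}\min(s,t)\,\sigma(dt),$$
with $a,b\ge0$ and $\sigma$ a positive measure. Then
$$g(s)=\frac as+b+\int_{(0,\infty)}\frac{t}{s+t}\,\sigma(dt)$$
is a Stieltjes function, and hence so is $w(s)=1/(s\,g(s))$. Since $\frac12\min(s,t)\le\frac{st}{s+t}\le\min(s,t)$, we have $\Phi''\le w\le2\Phi''$. Positivity of $H$ and $E$ now gives
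$$\rho H(\Phi'')\le\rho H(w)\le E(w)\le2E(\Phi'').$$
This is the claim. ∎
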